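# Variable selection with optimal error control: Stability Selection by empirical likelihood

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stability Selection runs a variable selection algorithm on many subsamples and keeps the variables that are chosen often. Its known error bounds either guard against the worst possible algorithm or rest on assumptions that cannot be checked. We introduce Empirical Likelihood Stability Selection (ELSS), which asks how far the observations must be reweighted to bring a selection frequency down to a level $\theta$. For every algorithm, distribution, subsample size and collection of subsamples, ELSS controls the expected number of selected variables whose selection probability is at most $\theta$. For fixed $\theta$ and small error levels, its detection boundary is asymptotically optimal among all valid rules that use the algorithm as a black box. This holds with the exact constant, at each algorithm and each distribution. The main tool is a finite-sample Wilks-type inequality for non-negative $U$-statistics of arbitrary order. It also gives finite-sample infinitesimal jackknife confidence intervals for arbitrary bounded subagged estimators.

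## 1 Introduction

High-dimensional variable selection is usually carried out by algorithms whose sampling behaviour is too complicated to describe. A basic question is how much error control can be obtained merely by rerunning such an algorithm, and how much power must be given up in return.

Meinshausen and Bühlmann (2010) proposed running the algorithm on half-samples and keeping the variables whose selection frequency is at least $\tau$. Shah and Samworth (2013) identified a guarantee that needs no model. Suppose the algorithm chooses a variable from a half-sample with probability at most $\theta$. Then their Complementary Pairs Stability Selection (CPSS) keeps that variable with probability at most $\theta^2/(2\tau-1)$, provided $\tau>1/2$.

This bound has two limitations. It is tied to half-samples, and so cannot deliver error levels below $\theta^2$. More importantly, it exploits only the independence of disjoint subsamples, and takes no credit for averaging over overlapping ones. Shah and Samworth sharpened it by assuming that selection frequencies have unimodal or $r$-concave distributions. Melikechi and Miller (2026) assumed instead that simultaneous selection on several overlapping pairs obeys the bound it would satisfy under independence. Such assumptions cannot be verified from a single data set, and Section 4.1 shows that the $r$-concave bound already fails for screening by $z$-tests.

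We show that the dependence between overlapping subsamples can be measured from the data. The information needed is discarded by the selection frequency: it is the record of which observations belonged to the subsamples that chose the variable. ELSS uses this record, and has the following properties.

(i) It controls errors in finite samples for any algorithm, any subsample size $m\le n$ and any collection of subsamples. A companion procedure controls the false discovery rate.

(ii) Its bound has a closed-form relaxation involving the infinitesimal jackknife. For half-samples this gives error probability nearly $\theta^2$ at every threshold $\tau>0$, under an observable condition.

(iii) For fixed $\theta$, it is optimal problem by problem. There is an information number $K$, determined by the algorithm and the distribution, such that ELSS detects the variable at a small level $\alpha$ when $nK\ge(1+\eta)\log(1/\alpha)$. No valid black-box rule does so when $nK\le(1-\eta)\log(1/\alpha)$.

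(iv) Applied to $z$-tests on small subsamples, it attains the detection boundary of the full-sample $z$-test.

Section 2 defines ELSS, Section 3 states the results, and Section 4 treats the Gaussian example. All proofs are in the Appendix.

Empirical likelihood is due to Owen (1988). Its asymptotic theory was developed for $U$-statistics by Wood, Do and Broom (1996) and, in jackknife form, for ensembles by Chiang, Matsushita and Otsu (2025). When $m=1$, our statistic is the one used by Honda and Takemura (2010). In that case Ming et al. (2026) recently proved a tail bound sharper than ours, settling a conjecture of Wang and Zhao. We know of no earlier finite-sample analogue for general kernels of higher order.

Concentration of $U$-statistics goes back to Hoeffding (1963), whose blocking argument can greatly overstate the variance. The bounds of Arcones (1995) and Maurer (2022) have the correct variance, but for general bounded kernels their remainders are of order $2^mm^m/n$ and $m^2/n$. Growing orders were studied by Minsker (2023) and by Ritzwoller and Syrgkanis (2024). The latter obtain a remainder of order $(m/n)\log^2n$ when $m\log n\lesssim n$, with unspecified constants and the unknown population variance. The infinitesimal jackknife for bagging is due to Efron (2014), and was justified asymptotically for honest forests by Wager and Athey (2018).

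## 2 Empirical Likelihood Stability Selection

Let $Z_1,\dots,Z_n$ be independent random vectors in $\mathbb R^d$ with common distribution $Q$. A base procedure $\hat S_m$ maps $m$ observations to a subset of $\{1,\dots,p\}$. Following Shah and Samworth (2013), for $\theta\in(0,1)$ we set
$$p_{k,m}=\mathbb P(k\in\hat S_m),\qquad L_\theta=\{k:p_{k,m}\le\theta\},$$
and count selections from $L_\theta$ as errors. If the base procedure tests each variable at level $\theta$, then $L_\theta$ contains every noise variable. The same is true with $\theta=\mathbb E|\hat S_m|/p$ under the conditions of Meinshausen and Bühlmann (2010).

Write $\rho=m/n$ and $Z_A=(Z_i)_{i\in A}$. A *design* is a list $A_1,\dots,A_B$ of subsets of $\{1,\dots,n\}$ of size $m$, chosen independently of the data. It is *balanced* if each index lies in exactly $\rho B$ of the subsets, and *complete* if it lists every subset of size $m$ once.

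Fix a variable $k$, and put $h_j=\mathbf 1\{k\in\hat S_m(Z_{A_j})\}$. Define
$$F(w)=\frac1B\sum_{j=1}^Bh_j\prod_{i\in A_j}w_i,\qquad \mathcal W=\Big\{w\in(0,\infty)^n:\sum_{i=1}^nw_i\le n\Big\}.$$
The usual selection frequency is $\hat\Pi=F(1,\dots,1)$. We may think of $w_i/n$ as a new probability for observation $i$, with any remaining mass placed on an unseen point that prevents selection.

**Definition 1.** The *empirical log-likelihood ratio* for variable $k$ is
$$\hat\ell_\theta=\hat\ell_\theta(k)=\inf\Big\{-\sum_{i=1}^n\log w_i:\ w\in\mathcal W,\ F(w)\le\theta\Big\}.$$

This is a convex optimisation problem in $\log w$. The arithmetic–geometric mean inequality and the choice of constant weights give
$$0\le\hat\ell_\theta\le\rho^{-1}\max\{\log(\hat\Pi/\theta),0\}.\tag{1}$$

**Definition 2 (ELSS).** Let
$$\delta(t)=\{4+3t\log(n/m)\}e^{-t}.$$
For $\alpha\in(0,1)$, let $t_\alpha$ be the unique positive solution of $\delta(t)=\alpha$. The ELSS version of $\hat S_m$ is $\hat S^{\mathrm{EL}}_\alpha=\{k:\hat\ell_\theta(k)\ge t_\alpha\}$.

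We also use the Lagrangian form of Definition 1,
$$C_\lambda=C_\lambda(k)=\inf_{w\in\mathcal W}\frac{F(w)^\lambda}{w_1\cdots w_n},\qquad 0<\lambda\le n/m.$$
This is a version of the capacity of a polynomial in the sense of Gurvits (2008).

## 3 Theoretical properties

### 3.1 Assumption-free bounds

Our basic inequality holds in the following *general setting*. The design is fixed, and the $Z_i$ are independent random elements, not necessarily identically distributed. Each $h_j$ is an arbitrary non-negative integrable function of $Z_{A_j}$, and $\pi=\mathbb E\hat\Pi$. We define $F$, $C_\lambda$ and $\hat\ell_\theta$ as above, for any $\theta>0$.

Randomised procedures are included: append $B$ independent seeds to each observation, and let run $j$ use the $j$th seed of the first observation in $A_j$.

**Theorem 1.** *In the general setting:*

*(i) $\mathbb E\,C_\lambda\le\pi^\lambda$ for every real $\lambda\in(0,n/m]$.*

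*(ii) If $\pi\le\theta$, then $\mathbb P(\hat\ell_\theta\ge t)\le(\pi/\theta)\,\delta(t)$ for every $t>0$.*

In regular problems with fixed $m$ and $\pi=\theta$, twice the empirical log-likelihood ratio has a one-sided $\chi^2_1$ limit. Part (ii) says that the exponential tail rate of this limit holds for every order, sample size, design and kernel.

For identically distributed data and integer $\lambda$, one can estimate $p_{k,m}^\lambda$ without bias by multiplying over $\lambda$ disjoint subsamples. The case $\lambda=2$ underlies CPSS. Part (i) requires neither an integer $\lambda$ nor any disjoint subsamples. For a balanced design, $C_{n/m}\ge\prod_jh_j^{n/(mB)}$, so part (i) also strengthens the generalised Hölder inequality of Finner (1992) for these designs.

**Theorem 2.** *In the setting of Section 2, the following hold for any base procedure and any design.*

*(i) We have*
$$\mathbb E|\hat S^{\mathrm{EL}}_\alpha\cap L_\theta|\le\frac\alpha\theta\,\mathbb E|\hat S_m\cap L_\theta|\le\alpha|L_\theta|.$$

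*(ii) Fix $\beta\in(0,1)$ and a probability measure $\nu$ on $(0,n/m]$, and set $e_k=\int\theta^{-\lambda}C_\lambda(k)\,\nu(d\lambda)$. Let $\hat R$ be the largest set such that $e_k\ge p/(\beta|\hat R|)$ for all $k\in\hat R$. Then*
$$\mathbb E\,\frac{|\hat R\cap L_\theta|}{\max(|\hat R|,1)}\le\beta\,\frac{|L_\theta|}{p}.$$

The rule in (ii) is the e-value procedure of Wang and Ramdas (2022). Theorem 1 supplies the e-values.

### 3.2 Closed-form bounds from the infinitesimal jackknife

When $\hat\Pi>0$, define the *share* of observation $i$, and two summaries of the shares, by
$$\hat s_i=\frac{\sum_jh_j\mathbf 1\{i\in A_j\}}{\sum_jh_j},\qquad\hat s=\max_i\hat s_i,\qquad\hat V=\sum_{i=1}^n(\hat s_i-\rho)^2.$$
The shares average to $\rho$. A much larger share identifies an observation on which the selections depend heavily. For a balanced design, the infinitesimal jackknife estimate of the variance of $\hat\Pi$ is
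$$\hat\sigma^2=\sum_{i=1}^n\Big\{\frac1B\sum_{j=1}^Bh_j\big(\mathbf 1\{i\in A_j\}-\rho\big)\Big\}^2,$$
which equals $\hat\Pi^2\hat V$ when $\hat\Pi>0$.

**Theorem 3.** *Consider the general setting, and let $t>0$.*

*(i) If $\hat\Pi>0$, then for every $\theta>0$,*
$$\log(\hat\Pi/\theta)\le\sqrt{2\hat V\hat\ell_\theta}+\hat s\,\hat\ell_\theta.\tag{2}$$
*Hence, with probability at least $1-\delta(t)$, either $\hat\Pi=0$ or $\pi\ge\hat\Pi\exp\{-(2\hat Vt)^{1/2}-\hat st\}$.*

*(ii) If the design is balanced and each $h_j$ takes values in $[0,1]$, then*
$$\mathbb P\Big(|\hat\Pi-\pi|>\hat\sigma\sqrt{2t}+\frac{mt}{n}\Big)\le2\delta(t).$$

Part (ii) gives, for example, a computable confidence interval for the expected prediction of any subsampled random forest with bounded responses and a balanced design. Nothing is assumed about how the trees are grown. For a complete $U$-statistic of identically distributed data, with a symmetric kernel in $[0,1]$ and $n>2m$, we show after Lemma 10 that
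$$\mathbb E\hat\sigma^2\le\operatorname{Var}(\hat\Pi)+\rho^2.\tag{3}$$
The interval therefore adapts to the true variance.

Neither constant in the deviation can be reduced. For the first, take $m=1$ and $t=\log n$, and use moderate deviations for the binomial distribution. For the second, let $h_j=\prod_{i\in A_j}\mathbf 1\{Z_i\in D\}$, where $Q(D)=e^{-x/n}$. With probability at least $e^{-x}$ we have $\hat\sigma=0$ and $\hat\Pi-\pi=1-e^{-\rho x}$. Now take $x=\rho^{-1/2}$ and let $\rho\to0$.

#### 3.2.1 Low thresholds

Inequality (2) allows shape restrictions to be replaced by a condition on the observed shares.

**Corollary 4.** *Use the complete design, and let $\tau\in(0,1]$ and $\kappa\in[\rho,1]$. Suppose that*
$$t:=\kappa^{-1}\Big\{\log(\tau/\theta)-\sqrt{2\tau^{-1}\log(1/\theta)}\Big\}>0.$$
*Any variable with $\hat\Pi\ge\tau$ and $\hat s\le\kappa$ has $\hat\ell_\theta\ge t$. In particular, $\mathbb P(\hat\Pi\ge\tau,\ \hat s\le\kappa)\le\delta(t)$ for $k\in L_\theta$.*

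For fixed $\rho$, $\tau$ and $\kappa$, the bound is $\theta^{1/\kappa-o(1)}$ as $\theta\to0$. For half-samples with $\kappa$ close to $1/2$, the exponent is close to 2, even when $\tau\le1/2$.

### 3.3 Optimality among black-box rules

In this subsection, base procedures are deterministic and symmetric in their arguments. We compare ELSS with a class of rules modelled on those of Kim and Barber (2023) and Luo and Barber (2024).

**Definition 3.** A *black-box rule* receives the data and independent randomness, runs the base procedure on finitely many data sets of size $m$, and then decides whether to select $k$. These data sets may be chosen adaptively, and may contain repeated or artificial observations. The rule has *level* $\alpha$ if it selects $k$ with probability at most $\alpha$ for every distribution and every base procedure with $p_{k,m}\le\theta$.

ELSS is such a rule. A competitor may use any amount of computation, and may be tailored to the true $Q$ and $\hat S_m$, provided that it keeps its level elsewhere.

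Let $h=\mathbf 1\{k\in\hat S_m\}$, and write $Qu=\int u\,dQ$. Call a measurable function $w:\mathbb R^d\to(0,\infty)$ *admissible* if $\log w$ is bounded, $Qw\le1$ and
$$\mathbb E\Big\{h(Z_1,\dots,Z_m)\prod_{i=1}^mw(Z_i)\Big\}\le\theta.$$
Define
$$K=\inf\{-Q\log w:\ w\text{ admissible}\}.$$
The constant function $\theta^{1/m}$ is admissible, so $0\le K\le m^{-1}\log(1/\theta)$.

**Theorem 5.** *Fix $\theta,\eta\in(0,1)$. Consider any sequence of problems, in which $n,m,d,p,Q,\hat S_m,k$ and $\alpha$ may all vary, such that*
$$\frac{\log(1/\alpha)}{\log\log(3n/m)}\to\infty.\tag{4}$$
*Let ELSS use either the complete design, or $B$ independent uniformly chosen subsets with $Bm/n^2\to\infty$.*

*(i) If $nK\ge(1+\eta)\log(1/\alpha)$, then $\mathbb P(k\in\hat S^{\mathrm{EL}}_\alpha)\to1$.*

*(ii) If $nK\le(1-\eta)\log(1/\alpha)$, then every sequence of black-box rules of level $\alpha$ selects $k$ with probability tending to zero.*

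The theorem places no stability, smoothness or non-degeneracy condition on the base procedure, and requires only polynomially many subsamples. With $\alpha=1/p$, condition (4) holds whenever $p$ grows faster than every power of $\log n$.

The next result helps to interpret the boundary. Let $h_1(z)=\mathbb Eh(z,Z_2,\dots,Z_m)$ and $\zeta=\operatorname{Var}h_1(Z_1)$.

**Proposition 6.**

*(i) A black-box rule of level $\alpha$ selects $k$ with probability at most $\alpha\theta^{-n/m}$, whatever the value of $p_{k,m}$.*

*(ii) We have $p_{k,m}-\theta\le m\sqrt{2\zeta K}+mK$.*

By (i), power at small levels is possible only if $m/n$ or $\theta$ is small. Theorem 5 settles the case of fixed $\theta$. For fixed $m/n$ and $\theta\to0$, our conclusion is narrower. Corollary 4 shows that ELSS reaches the best possible level, $\theta^{n/m-o(1)}$, when $\hat\Pi$ is bounded away from zero and $\hat s=\rho+o(1)$. We do not claim optimality in that regime when some observations have larger shares.

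### 3.4 Using the bounds in practice

**Choice of $\alpha$.** Taking $\alpha=l/p$ keeps the expected number of errors at most $l$. If $\mathbb E|\hat S_m|\le q$, then $\alpha=l\theta/q$ does so too.

**Choice of $m$.** By (1), selection requires $m\le n\log(1/\theta)/t_\alpha$. For half-samples and moderate $\theta$, the prefactor in $\delta$ makes the CPSS bound preferable at high thresholds. We do not know whether this prefactor can be removed when $m>1$. It can be avoided by fixing $\lambda$ in advance and selecting when $C_\lambda\ge\theta^\lambda/\alpha$.

**Choice of $B$ and computation.** The value of $B$ affects power but not validity. To avoid optimisation, one may select $k$ when
$$\log(\hat\Pi/\theta)\ge\sqrt{2\hat Vt_\alpha}+\hat s\,t_\alpha.$$
By (2), this selects a subset of $\hat S^{\mathrm{EL}}_\alpha$.

## 4 A Gaussian example

Let $Z_i$ be a Gaussian vector with unit variances. Suppose that the base procedure selects $k$ when $m^{-1/2}\sum_{i\in A}Z_{ik}>z_\theta$, where $z_\theta$ is the upper $\theta$-quantile of the standard normal distribution. Writing $\mu=\mathbb EZ_{ik}$, we have $k\in L_\theta$ exactly when $\mu\le0$.

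### 4.1 Failure of the shape restrictions

Take $\mu=0$, $\theta=0.01$, $\tau=0.3$ and 50 random complementary pairs. The $r$-concave bound tabulated by Shah and Samworth (2013) is $6.11\times10^{-4}$.

As $n\to\infty$, the statistics for the pairs converge jointly in distribution to $(G\pm N_j)/\sqrt2$, where $G,N_1,\dots,N_{50}$ are independent standard normal variables. The event $G\ge2.77$ has probability greater than $0.0028$. Given any such value of $G$, the pairs independently yield at least one selection with probability greater than $0.6$ each. Since 30 is a median of $\mathrm{Bin}(50,0.6)$,
$$\liminf_{n\to\infty}\mathbb P(\hat\Pi\ge0.3)\ge1.4\times10^{-3}.$$
This is more than twice the tabulated value, so the shape restrictions do not hold here.

### 4.2 Full efficiency

Fix $\theta$. Suppose that (4) holds, that $m\to\infty$, that $m\log(1/\alpha)=o(n)$, and that $\mu=c\sqrt{2\log(1/\alpha)/n}$ for a constant $c>0$. Let $\Phi$ and $\varphi$ denote the standard normal distribution function and density. Then $p_{k,m}-\theta\sim\varphi(z_\theta)\sqrt m\,\mu$, and
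$$h_1(z)=\Phi\Big(\frac{z_k+(m-1)\mu-\sqrt m\,z_\theta}{\sqrt{m-1}}\Big).$$
The Gaussian Poincaré inequality gives $m\zeta\le\varphi(z_\theta)^2+o(1)$. Proposition 6(ii) then yields $K\ge\{1-o(1)\}\mu^2/2$.

By Theorem 5, ELSS has power tending to one when $c>1$. When $c<1$, the full-sample $z$-test of level $\alpha$ has power tending to zero. Thus ELSS loses nothing to first order, although its calibration makes no use of normality.

For comparison, Hoeffding's relative entropy bound for $\hat\Pi$ requires a threshold with $\tau-\theta\sim\{2\theta(1-\theta)\rho\log(1/\alpha)\}^{1/2}$. This multiplies the necessary sample size by $\theta(1-\theta)/\varphi(z_\theta)^2$, which is about 4.5 for $\theta=0.05$ and 13.9 for $\theta=0.01$.

## A Appendix

We use the Lagrange multiplier theorem in the following form (Luenberger, 1969, Section 8.3). Suppose that a convex function has a finite infimum over a convex set, subject to finitely many convex inequality constraints, and that some point satisfies all the constraints strictly. Then there are non-negative multipliers for which the Lagrangian has the same infimum over the set. Any constrained minimiser also minimises the Lagrangian and satisfies complementary slackness.

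### A.1 Proofs of Theorems 1 and 2

The following lemma constructs weights that undo a change of measure on every subsample at once. The construction is related to chain-rule proofs of Shearer's inequality and to the tampering argument of Mahloujifar and Mahmoody (2017). Our use of it resembles the deletion method for upper tails (Janson and Ruciński, 2004).

**Lemma 7.** *Let $X$ be a positive function of $Z_1,\dots,Z_n$, bounded above and away from zero. Let $M_i$ be obtained from $X$ by integrating out $Z_{i+1},\dots,Z_n$, and put $W_i=M_{i-1}/M_i$. Let $\mathbb E'$ denote expectation under the probability measure with density $X/M_0$. Then $\prod_iW_i=M_0/X$, and for every $A\subseteq\{1,\dots,n\}$ and every measurable $u\ge0$,*
$$\mathbb E'\Big\{u(Z_A)\prod_{i\in A}W_i\Big\}=\mathbb E\,u(Z_A).$$

*Proof.* The first identity telescopes. It shows that the left-hand side of the second is
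$$\mathbb E\Big\{u(Z_A)\prod_{i\notin A}\frac{M_i}{M_{i-1}}\Big\}.$$
Hold $Z_A$ fixed, and integrate out the other observations in decreasing order of index. When we reach $Z_i$, it appears only in the factor $M_i/M_{i-1}$, which integrates to one. $\square$

*Proof of Theorem 1.* (i) Let $Y=\min(C_\lambda,R)$, and apply Lemma 7 to $X=Y+\epsilon$, where $R,\epsilon>0$. With $\bar W=n^{-1}\sum_iW_i$, the lemma gives
$$\mathbb E'F(W)=\pi,\qquad\mathbb E'\bar W=1.$$
The vector $W/\bar W$ lies in $\mathcal W$, and $F$ is homogeneous of degree $m$. Therefore
$$\frac{M_0C_\lambda}{X}=C_\lambda\prod_iW_i\le F(W)^\lambda\,\bar W^{\,n-m\lambda}.$$
Put $\gamma=\lambda+n-m\lambda$. Since $\lambda\le n/m$, we have $n-m\lambda\ge0$ and $\gamma\ge n/m\ge1$. Hölder's inequality gives
$$\pi^{\lambda/\gamma}\ge\mathbb E'\big\{(M_0C_\lambda/X)^{1/\gamma}\big\}=M_0^{1/\gamma-1}\,\mathbb E\big(X^{1-1/\gamma}C_\lambda^{1/\gamma}\big)\ge(\mathbb EY+\epsilon)^{1/\gamma-1}\,\mathbb EY.$$
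Letting $\epsilon\to0$ yields $\mathbb EY\le\pi^\lambda$. Now let $R\to\infty$.

(ii) Fix a data set for which $\hat\ell_\theta\ge t$, so that $\hat\Pi>\theta$. In the variables $\log w$, both the set $\mathcal W$ and the function $\log F$ are convex, and small constant weights are strictly feasible. Hence there is $\lambda^*\ge0$ such that
$$-\sum_i\log w_i+\lambda^*\log\{F(w)/\theta\}\ge t\qquad\text{for all }w\in\mathcal W.\tag{5}$$
Taking constant weights that tend to zero shows that $\lambda^*\le n/m$.

If $\lambda^*\le1$, then unit weights in (5) give $\hat\Pi\ge\theta e^t$. By Markov's inequality, this event has probability at most $(\pi/\theta)e^{-t}$.

Otherwise, the grid $\{e^{r/t}:r=0,1,\dots\}\cap[1,n/m)$ contains a point $\lambda$ with $e^{-1/t}\lambda^*\le\lambda\le\lambda^*$. Multiply (5) by $\lambda/\lambda^*$, and recall that $-\sum_i\log w_i\ge0$ on $\mathcal W$. This gives
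$$\log(C_\lambda/\theta^\lambda)\ge te^{-1/t}\ge t-1.$$
For each fixed grid point, part (i) bounds the probability of this event by $(\pi/\theta)^\lambda e^{1-t}\le(\pi/\theta)e^{1-t}$. The grid has at most $1+t\log(n/m)$ points, so
$$\mathbb P(\hat\ell_\theta\ge t)\le\frac\pi\theta\{1+e+et\log(n/m)\}e^{-t}\le\frac\pi\theta\,\delta(t).\qquad\square$$

*Proof of Theorem 2.* Conditionally on the design, Theorem 1 applies to variable $k$ with $\pi=p_{k,m}$. Summing the bound $\alpha p_{k,m}/\theta$ over $k\in L_\theta$ proves (i). For (ii), note that $\mathbb Ee_k\le1$ for $k\in L_\theta$, and that $\mathbf 1\{k\in\hat R\}/\max(|\hat R|,1)\le\beta e_k/p$. Sum over $L_\theta$ and take expectations. $\square$

### A.2 Proofs of the closed-form bounds

Put $\psi(y)=y-1-\log y$. For $y\le1$ we have $\psi(y)\ge(1-y)^2/2$, so $-\log y\le\sqrt{2\psi(y)}+\psi(y)$. For $y\ge1$ we have $\psi(y)\ge(\log y)^2/2$. Thus, for all real $x$ and all $y>0$,
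$$-x\log y\le|x|\sqrt{2\psi(y)}+\max(x,0)\,\psi(y).\tag{6}$$

*Proof of Theorem 3.* (i) Let $w\in\mathcal W$ satisfy $F(w)\le\theta$, and put $c=-\sum_i\log w_i$. Then $\sum_i\psi(w_i)\le c$. By Jensen's inequality, (6) and the Cauchy–Schwarz inequality,
$$\log\frac{\hat\Pi}{\theta}\le-\sum_i\hat s_i\log w_i=\rho c-\sum_i(\hat s_i-\rho)\log w_i\le\rho c+\sqrt{2\hat Vc}+(\hat s-\rho)c.$$
Taking the infimum over $w$ proves (2). The probability statement follows from Theorem 1(ii) with $\theta=\pi$, the case $\pi=0$ being trivial.

(ii) Balance gives $\hat\Pi\hat s\le\rho$. On the event in (i), either $\hat\Pi=0$ or
$$\hat\Pi-\pi\le\hat\Pi\log(\hat\Pi/\pi)\le\hat\sigma\sqrt{2t}+\rho t.$$
For the other tail, replace $h_j$ by $1-h_j$. By balance, this leaves $\hat\sigma$ unchanged. $\square$

*Proof of Corollary 4.* For a uniformly chosen subset $A$, the covariance matrix of $(\mathbf 1\{i\in A\})_{i\le n}$ has eigenvalues $0$ and $\rho(n-m)/(n-1)\le\rho$. Hence every linear combination of these indicators with unit coefficient norm has variance at most $\rho$. By Cauchy–Schwarz, $\hat\sigma^2\le\rho\hat\Pi$, so $\hat V\le\rho/\tau$. Together with (1), this gives $\hat V\hat\ell_\theta\le\tau^{-1}\log(1/\theta)$. Now (2) shows that $\hat\ell_\theta\ge t$, and Theorem 1(ii) completes the proof. $\square$

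### A.3 Proofs of Proposition 6 and Theorem 5(ii)

The next lemma uses the rare-point device of Bahadur and Savage (1956), in the algorithmic form of Kim and Barber (2023).

**Lemma 8.** *Let $E$ be the event that a black-box rule of level $\alpha$ selects $k$. For every admissible $w$,*
$$\mathbb E\Big\{\mathbf 1_E\prod_{i=1}^nw(Z_i)\Big\}\le\alpha.$$

*Proof.* Under $(Q,\hat S_m)$, the points that occur in the data or in the rule's queries form a random finite set. Only countably many points can belong to this set with positive probability. Choose a point $z^*$ that does not, so that in particular $Q(\{z^*\})=0$.

Let $P$ be the sum of the measure $w\,dQ$ and a mass $1-Qw$ at $z^*$. Let $\hat S^*_m$ agree with $\hat S_m$, except that it omits $k$ whenever its input contains $z^*$. By admissibility, the selection probability of $k$ under $(P,\hat S^*_m)$ is at most $\theta$. The rule therefore selects $k$ with probability at most $\alpha$ under this pair.

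Now $P^n\ge(w\,dQ)^n$. Moreover, for data drawn from $Q$, the rule almost surely behaves identically with $\hat S_m$ and $\hat S^*_m$. The result follows. $\square$

*Proof of Proposition 6.* For (i), take $w=\theta^{1/m}$ in Lemma 8.

For (ii), we may assume that $\pi=p_{k,m}>\theta$. Let $w$ be admissible and put $c=-Q\log w$, so that $Q\psi(w)\le c$. Jensen's inequality under the measure $\pi^{-1}h\,dQ^m$, followed by (6) with $x=h_1-\pi$, gives
$$\pi-\theta\le\pi\log(\pi/\theta)\le-mQ(h_1\log w)\le m\big\{\pi c+\sqrt{2\zeta c}+(1-\pi)c\big\}.$$
Take the infimum over $w$. $\square$

Both halves of Theorem 5 use the same nearly least favourable weight function. From now on, $\epsilon=\eta/2$, and $C$ denotes a constant depending only on $\theta$ and $\epsilon$, whose value may change. Given $w$, write
$$f(z_1,\dots,z_m)=\theta^{-1}h(z_1,\dots,z_m)\prod_{i=1}^mw(z_i),\qquad g(z)=\mathbb Ef(z,Z_2,\dots,Z_m).$$

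**Lemma 9.** *Suppose that $K>0$. There exist $a\in(0,1]$, $b\in[\epsilon,1]$ and an admissible $w$ with values in $[\theta/2,1/\epsilon]$ such that:*

*(a) $\mathbb Ef=1$, and $bw+ag=1$ $Q$-almost everywhere;*

*(b) $-Q\log w\le K/(1-\epsilon)$, and $Q\{b(w-1)-\log w\}\ge(1-\epsilon)K$;*

*(c) $Q\{(w-1)^2+\log^2w\}\le CK$, and $(Qw^2)^m\le C$. In particular, $\mathbb Ef^2\le C$.*

*Proof.* Let $J(w)=-Q\log w+\epsilon(Qw-1)$. Since $Q\log w\le Qw-1\le0$ for admissible $w$, we have
$$0\le(1-\epsilon)(-Q\log w)\le J(w)\le-Q\log w.\tag{7}$$

For large $R$, minimise $J$ over admissible $w$ with $|\log w|\le R$. As functions of $\log w\in L^2(Q)$, the quantities $J$, $Qw$ and $\mathbb Ef$ are convex and continuous on this closed, bounded, convex box. A minimiser $w$ therefore exists, by weak compactness. The constant function $\theta/2$ makes both $Qw$ and $\mathbb Ef$ at most $1/2$. Hence there are $a,b'\ge0$ such that $w$ minimises
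$$\mathcal L=J+b'(Qw-1)+\frac am(\mathbb Ef-1)$$
over the box, with complementary slackness. Comparing with the constant $\theta/2$ gives
$$0\le J(w)\le\log(2/\theta)-\frac{b'}2-\frac a{2m}.$$
Thus $a$ and $b:=b'+\epsilon$ are bounded independently of $R$.

By symmetry of $h$, the gradient of $\mathcal L$ with respect to $\log w$ is $bw+ag-1$. Optimality forces $w=e^{-R}$ almost everywhere that the gradient is positive, and $w=e^R$ almost everywhere that it is negative. On the other hand, $0\le g\le w/\theta$, so the gradient lies between $\epsilon w-1$ and $(b+a/\theta)w-1$. For large $R$, it is therefore negative where $w=e^{-R}$ and positive where $w=e^R$. It follows that $bw+ag=1$ almost everywhere.

By convexity, $w$ now minimises $\mathcal L$ among all functions with bounded logarithm. For any admissible $\tilde w$,
$$J(w)=\mathcal L(w)\le\mathcal L(\tilde w)\le-Q\log\tilde w,$$
so $J(w)\le K$. Complementary slackness gives $J(w)=Q\{b(w-1)-\log w\}$. Part (b) now follows from (7) and the definition of $K$.

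If $a=0$, then $w=1/b$. Since $Qw\le1$, this requires $b>\epsilon$, so $Qw=1$ and $w=1$. This contradicts $K>0$. Thus $a>0$ and $\mathbb Ef=1$, which proves (a).

Integrating (a) gives $bQw+a=1$. Hence $a\le1$, and $b$ is either $\epsilon$ or $1-a$. The inequalities $\epsilon w\le1\le(1+1/\theta)w$ give the stated range for $w$, after modification on a null set.

Finally, $Q\psi(w)\le-Q\log w\le2K$, and $(y-1)^2+\log^2y\le C\psi(y)$ on $[\theta/2,1/\epsilon]$. This proves the first part of (c). The second follows from $Qw^2\le1+Q(w-1)^2\le1+CK$ and $mK\le\log(1/\theta)$. $\square$

*Proof of Theorem 5(ii).* If $K=0$, then $p_{k,m}\le\theta$ by Proposition 6(ii), and the probability of selection is at most $\alpha$.

Otherwise, take $w$ from Lemma 9, and let $\Lambda=-\sum_i\log w(Z_i)$. Then
$$\mathbb E\Lambda\le\frac{nK}{1-\eta/2}\le(1-\eta/2)\log(1/\alpha),\qquad\operatorname{Var}\Lambda\le C\log(1/\alpha).$$
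With $x=(1-\eta/4)\log(1/\alpha)$, Lemma 8 and Chebyshev's inequality give
$$\mathbb P(E)\le\alpha e^x+\mathbb P(\Lambda>x)\le\alpha^{\eta/4}+\frac{C}{\log(1/\alpha)}\to0.\qquad\square$$

### A.4 Proof of Theorem 5(i)

We show that the optimality condition in Lemma 9(a) nearly holds in the sample, uniformly in $m$. We begin with a fact about a general symmetric square-integrable kernel $f$ of order $m$, with $g(z)=\mathbb Ef(z,Z_2,\dots,Z_m)$. Writing $\operatorname{av}$ for an average, set
$$T_S(z)=\operatorname*{av}_{A\subset S,\,|A|=m-1}f(z,Z_A)-\operatorname*{av}_{A\subset S,\,|A|=m}f(Z_A)-g(z)+\mathbb Ef.$$
This has mean zero for each $z$. Let $T_i=T_{\{1,\dots,n\}\setminus\{i\}}(Z_i)$.

**Lemma 10.** *If $s=|S|\ge2m$ and $i\notin S$, then $\mathbb ET_S(Z_i)^2\le3\operatorname{Var}(f)/s$.*

*Proof.* Let $f=\sum_{I\subseteq\{1,\dots,m\}}f_{|I|}(z_I)$ be the orthogonal Hoeffding decomposition. Put $v_r=\binom mr\mathbb Ef_r^2$, so that $\sum_{r\ge1}v_r=\operatorname{Var}f$ and $v_1=m\operatorname{Var}g$. Write $(x)_r$ for the falling factorial, and set $f_{m+1}=0$. Expanding both averages gives
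$$T_S(z)=\sum_{r=1}^m\ \sum_{I\subset S,\,|I|=r}\Big\{\frac{(m-1)_r}{(s)_r}f_{r+1}(z,Z_I)-\frac rm\frac{(m)_r}{(s)_r}f_r(Z_I)\Big\}.$$
At $z=Z_i$, all the terms are orthogonal. Hence
$$\begin{aligned}\mathbb ET_S(Z_i)^2&=\sum_{r=1}^m\Big\{\frac{(m-1)_r}{(s)_r}\frac{r+1}{m}v_{r+1}+\frac{r^2}{m^2}\frac{(m)_r}{(s)_r}v_r\Big\}\\&\le\frac1s\sum_{r=1}^m2^{1-r}\{(r+1)v_{r+1}+rv_r\}\le\frac{3\operatorname{Var}f}{s}.\qquad\square\end{aligned}$$

Averaging over all subsets of size $m$, we have
$$\operatorname*{av}_{|A|=m}f(Z_A)\big(\mathbf 1\{i\in A\}-\rho\big)=\rho(1-\rho)\{g(Z_i)-\mathbb Ef+T_i\}.\tag{8}$$
The same decomposition shows that the complete $U$-statistic $U$ with kernel $f$ has variance $\sum_{r\ge1}v_r(m)_r/(n)_r$, so
$$\rho m\operatorname{Var}g\le\operatorname{Var}U\le\rho m\operatorname{Var}g+\rho^2\operatorname{Var}f.\tag{9}$$
To obtain (3), square (8), sum over $i$, and use $\mathbb E(T_i\mid Z_i)=0$, Lemma 10, (9) and $\operatorname{Var}f\le1/4$.

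Now assume the conditions of Theorem 5(i). Then $nK\to\infty$, and hence $\rho\to0$. Take $w,a,b,f,g$ from Lemma 9, and write $w_i=w(Z_i)$ and $g_i=g(Z_i)$. Define
$$\hat f=\frac1B\sum_jf(Z_{A_j}),\qquad G_i=\frac1{\rho B\hat f}\sum_jf(Z_{A_j})\mathbf 1\{i\in A_j\},\qquad D_i=G_i-g_i.$$

**Lemma 11.** *We have $\hat f\to1$ in probability, and*
$$\frac a\rho\log\hat f=O_P(\sqrt{nK}),\qquad\sum_iD_i^2=O_P(1),\qquad\max_i|D_i|=o_P(1).$$

*Proof. Step 1: the average $\hat f$.* We have $\mathbb E\hat f=1$. A random design adds at most $\mathbb Ef^2/B=o(\rho^2)$ to the variance in (9), so eventually
$$\operatorname{Var}\hat f\le\rho m\operatorname{Var}g+C\rho^2.$$
Since $m\operatorname{Var}g\le\mathbb Ef^2\le C$, this gives $\hat f-1=O_P(\sqrt\rho)$. Lemma 9 also gives $a^2\operatorname{Var}g=b^2\operatorname{Var}w\le CK$. Hence $(a/\rho)^2\operatorname{Var}\hat f\le C(nK+1)$, which proves the first estimate.

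*Step 2: the sum of squares.* Put
$$\Gamma_i=\hat f\,(G_i-1)=\frac1{\rho B}\sum_jf(Z_{A_j})\big(\mathbf 1\{i\in A_j\}-\rho\big),$$
and let $\Delta_i=\Gamma_i-\mathbb E(\Gamma_i\mid Z_1,\dots,Z_n)$. For the complete design, $\Delta_i=0$. For the random design, the identity $\sum_i(\mathbf 1\{i\in A\}-\rho)^2=m(1-\rho)$ gives
$$\mathbb E\sum_i\Delta_i^2\le\frac{m\,\mathbb Ef^2}{\rho^2B}\le\frac{Cn^2}{mB}\to0.$$
By (8),
$$D_i=\Big(\frac{1-\rho}{\hat f}-1\Big)(g_i-1)+\frac{(1-\rho)T_i+\Delta_i}{\hat f}.$$
The coefficient of $g_i-1$ is $O_P(\sqrt\rho)$, while $\mathbb E\sum_i(g_i-1)^2\le C/\rho$. Lemma 10 gives $\mathbb E\sum_iT_i^2\le C$. This proves the second estimate. Since $0\le g\le C$, the third will follow once we show that $\max_i|T_i|=o_P(1)$.

*Step 3: the maximum.* Assume that $n\ge4m$, and let $N=\lfloor(n-1)/(2m)\rfloor$, so that $N\to\infty$. Below, $S$ ranges over sets of size $2m$. Observe that $T_i=\operatorname{av}_{S\not\ni i}T_S(Z_i)$. For every $z$,
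$$|T_S(z)|\le Y_S:=C\Big(1+\operatorname*{av}_{A\subset S,\,|A|=m-1}\prod_{l\in A}w_l+\operatorname*{av}_{A\subset S,\,|A|=m}\prod_{l\in A}w_l\Big),$$
and $\mathbb EY_S^2\le C$ by Lemma 9(c).

Let $\tilde T_S(z)$ be $T_S(z)\mathbf 1\{|T_S(z)|\le\sqrt N\}$ minus its mean, and let $\tilde T_i=\operatorname{av}_{S\not\ni i}\tilde T_S(Z_i)$. Then $|T_S(z)-\tilde T_S(z)|\le(Y_S^2+C)/\sqrt N$. At least half of all the sets $S$ omit any given $i$, so
$$\max_i|T_i-\tilde T_i|\le\frac{2\operatorname{av}_SY_S^2+C}{\sqrt N}=o_P(1).$$

Given $Z_i=z$, the variable $\tilde T_i$ is a centred $U$-statistic of order $2m$. Its kernel is bounded by $2\sqrt N$ and has variance $v(z)\le\mathbb ET_S(z)^2\le C$. By Lemma 10, $\mathbb Ev(Z_i)\le C/m$. Following Hoeffding (1963), write this $U$-statistic as an average, over permutations, of means of $N$ independent copies of its kernel. Jensen's inequality gives
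$$\mathbb E(\tilde T_i^4\mid Z_i)\le\frac{3v(Z_i)^2}{N^2}+\frac{4Nv(Z_i)}{N^3}\le\frac{Cv(Z_i)}{N^2}.$$
Therefore $\mathbb E\max_i\tilde T_i^4\le Cn/(mN^2)=O(\rho)\to0$. $\square$

*Proof of Theorem 5(i).* Let $c=\epsilon\theta/2$, so that $bw_i\ge c$. We work on the event that $\hat f>0$ and $\max_i|D_i|\le c$, whose probability tends to one.

Take any $u\in\mathcal W$ with $F(u)\le\theta$, and put $y_i=\log(u_i/w_i)$. By Jensen's inequality,
$$1\ge\frac{F(u)}\theta=\frac1B\sum_jf(Z_{A_j})\exp\Big(\sum_{i\in A_j}y_i\Big)\ge\hat f\exp\Big(\rho\sum_iG_iy_i\Big).$$
Thus $\sum_iG_iy_i\le-\rho^{-1}\log\hat f$.

Lemma 9(a) says that $1=bw_i+aG_i-aD_i$. Also $w_iy_i=u_i-w_i-w_i(e^{y_i}-1-y_i)$. Consequently
$$y_i\le b(u_i-w_i)+aG_iy_i+\big\{-aD_iy_i-c(e^{y_i}-1-y_i)\big\}.$$
For $x\ge-1$,
$$\sup_y\{xy-(e^y-1-y)\}=(1+x)\log(1+x)-x\le x^2.$$
Taking $x=-aD_i/c$ shows that the term in braces is at most $D_i^2/c$. Sum over $i$, and use $\sum_iu_i\le n$ and $-\log u_i=-\log w_i-y_i$, to obtain
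$$-\sum_i\log u_i\ge\sum_i\{b(w_i-1)-\log w_i\}+\frac a\rho\log\hat f-\frac1c\sum_iD_i^2.$$
The right-hand side does not depend on $u$, so it is a lower bound for $\hat\ell_\theta$. By Lemma 9, its first sum has mean at least $(1-\epsilon)nK$ and variance at most $CnK$. Lemma 11 therefore gives
$$\hat\ell_\theta\ge(1-\eta/2)\,nK-O_P(\sqrt{nK}).$$
Condition (4) implies that $t_\alpha\sim\log(1/\alpha)$. Since $(1-\eta/2)(1+\eta)>1$, we conclude that $\mathbb P(\hat\ell_\theta\ge t_\alpha)\to1$. $\square$

## References

Arcones, M. A. (1995) A Bernstein-type inequality for U-statistics and U-processes. *Statist. Probab. Lett.*, 22, 239–247.

Bahadur, R. R. and Savage, L. J. (1956) The nonexistence of certain statistical procedures in nonparametric problems. *Ann. Math. Statist.*, 27, 1115–1122.

Chiang, H. D., Matsushita, Y. and Otsu, T. (2025) Empirical likelihood for random forests and ensembles. arXiv:2511.13934.

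Efron, B. (2014) Estimation and accuracy after model selection. *J. Amer. Statist. Assoc.*, 109, 991–1007.

Finner, H. (1992) A generalization of Hölder's inequality and some probability inequalities. *Ann. Probab.*, 20, 1893–1901.

Gurvits, L. (2008) Van der Waerden/Schrijver–Valiant like conjectures and stable (aka hyperbolic) homogeneous polynomials: one theorem for all. *Electron. J. Combin.*, 15, R66.

Hoeffding, W. (1963) Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.*, 58, 13–30.

Honda, J. and Takemura, A. (2010) An asymptotically optimal bandit algorithm for bounded support models. *Conference on Learning Theory*.

Janson, S. and Ruciński, A. (2004) The deletion method for upper tail estimates. *Combinatorica*, 24, 615–640.

Kim, B. and Barber, R. F. (2023) Black-box tests for algorithmic stability. *Inf. Inference*, 12. arXiv:2111.15546.

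Luenberger, D. G. (1969) *Optimization by Vector Space Methods*. Wiley, New York.

Luo, Y. and Barber, R. F. (2024) The limits of assumption-free tests for algorithm performance. arXiv:2402.07388.

Mahloujifar, S. and Mahmoody, M. (2017) Blockwise p-tampering attacks on cryptographic primitives, extractors, and learners. *Theory of Cryptography Conference*.

Maurer, A. (2022) Exponential finite sample bounds for incomplete U-statistics. arXiv:2207.03136.

Meinshausen, N. and Bühlmann, P. (2010) Stability selection. *J. Roy. Statist. Soc. B*, 72, 417–473.

Melikechi, O. and Miller, J. W. (2026) Integrated path stability selection. *J. Amer. Statist. Assoc.* arXiv:2403.15877.

Ming, J., Ramdas, A., Shen, Y., Wang, R. and Waudby-Smith, I. (2026) Combining e-values using demi-supermartingales. arXiv:2603.10329.

Minsker, S. (2023) U-statistics of growing order and sub-Gaussian mean estimators with sharp constants. arXiv:2202.11842.

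Owen, A. B. (1988) Empirical likelihood ratio confidence intervals for a single functional. *Biometrika*, 75, 237–249.

Ritzwoller, D. M. and Syrgkanis, V. (2024) Order-explicit linearization of high-dimensional U-statistics. arXiv:2405.07860.

Shah, R. D. and Samworth, R. J. (2013) Variable selection with error control: another look at stability selection. *J. Roy. Statist. Soc. B*, 75, 55–80. arXiv:1105.5578.

Wager, S. and Athey, S. (2018) Estimation and inference of heterogeneous treatment effects using random forests. *J. Amer. Statist. Assoc.*, 113, 1228–1242.

Wang, R. and Ramdas, A. (2022) False discovery rate control with e-values. *J. Roy. Statist. Soc. B*, 84, 822–852.

Wood, A. T. A., Do, K.-A. and Broom, B. M. (1996) Sequential linearization of empirical likelihood constraints with application to U-statistics. *J. Comput. Graph. Statist.*, 5, 365–385.
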